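\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Blow-up rate and blow-up of the critical norm\\
for the heat equation with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the heat equation with the boundary condition
$\partial_\nu u=|u|^{p-1}u$ which blow up at a finite time $T$.
The solutions may change sign, and the domain $\Omega\subset\R^N$ may be nonconvex and unbounded.
We prove that the blow-up is of type~I whenever $(N-2)p<N$, and that
the scale invariant $L^{N(p-1)}$ norm tends to infinity whenever $(N-2)p\ne N$.
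Apart from at most $N-2$ values of $p$, the integral of $|u|^{N(p-1)}$ grows at least like $|\log(T-t)|$,
and the final profile has a singularity of exact order $1/(p-1)$ at every blow-up point,
whatever the type of the blow-up.
We also show that, in the subcritical case, the blow-up time is a locally H\"older continuous function of the initial data.
\end{abstract}

\section{Introduction}
We consider the problem
\begin{equation}
\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u, & x\in\Omega,\ t>0,\\[3pt]
\partial_\nu u=|u|^{p-1}u,\qquad & x\in\partial\Omega,\ t>0,\\[3pt]
u(x,0)=\varphi(x), & x\in\Omega,
\end{array}
\right.
\end{equation}
where $p>1$, $\varphi\in BUC(\Omega)$ and $\nu$ is the outer unit normal.
In the whole paper $N\ge1$, and $\Omega\subsetneq\R^N$ is a uniformly regular domain of class $C^{2+\theta}$
for some $\theta\in(0,1)$ (see \cite[Section~1]{QS}).
Examples are smooth bounded domains, smooth exterior domains and the half-space $\R^N_+=\{x_N>0\}$.
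We write $T(\varphi)$ for the maximal existence time of the bounded classical solution $u$.
When $T=T(\varphi)<\infty$, a point $a\in\overline\Omega$ is called a blow-up point if
$|u(x_k,t_k)|\to\infty$ along some sequence $(x_k,t_k)\to(a,T)$. Put
$$
m:=\frac1{p-1},\qquad q:=N(p-1),\qquad
p_S:=\frac N{N-2}\quad(p_S:=\infty\ \mbox{ if }N\le2).
$$
The equation, the boundary condition and the integral of $|u|^q$ are invariant under the scaling
$u\mapsto\lambda^mu(\lambda x,\lambda^2t)$.

Ishige and Sato \cite{IS} solved \eqref{eq:P} in uniformly local Lebesgue spaces
and estimated $T(\varphi)$ in terms of $\varphi$ (see also \cite{HI}).
They deduced that every blow-up solution satisfies
\begin{equation}
\label{eq:IS}
\liminf_{t\to T}\,(T-t)^{\frac m2}\|u(t)\|_{L^\infty(\Omega)}>0
\qquad\mbox{and, if $q>1$,}\qquad
\liminf_{t\to T}\,\|u(t)\|_{L^q(\Omega)}>0.
\end{equation}
These two bounds lead to two basic questions.

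The first is whether the blow-up is of type~I, that is, whether $(T-t)^{m/2}\|u(t)\|_{L^\infty(\Omega)}$ is bounded.
For positive solutions this was studied in \cite{FQ}, \cite{HY}, \cite{Hu} and \cite{CF},
and Quittner \cite{Q} finally proved it in bounded domains for all $p<p_S$.
His proof rests on a Liouville theorem for positive solutions.
For sign-changing solutions the whole range $p<p_S$ has, to our knowledge,
been reached only in the half-space (see \cite{QS2}).
For $p\ge p_S$ the answer is negative in general (see \cite{Ha}, \cite{WYZZ} and \cite{FWZ}).

The second question is whether the critical norm $\|u(t)\|_{L^q(\Omega)}$ tends to infinity.
The local theory cannot decide this, since the existence time is not uniform on bounded sets of $L^q$
(see \cite[Section~1]{IS}). We know of no general result on this question for problem~\eqref{eq:P}.
\vspace{5pt}

In this paper we answer the first question for all $p<p_S$ and the second for all $p\ne p_S$.
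We use the notation
$$
d(x):=\mbox{dist}\,(x,\partial\Omega),\qquad
\Omega(x,\rho):=\Omega\cap B(x,\rho),\qquad
\partial\Omega(x,\rho):=\partial\Omega\cap B(x,\rho),
$$
$$
\|f\|_\infty:=\|f\|_{L^\infty(\Omega)},\qquad
\|f\|_{\ell,\rho}:=\sup_{x\in\overline\Omega}\Big(\int_{\Omega(x,\rho)}|f|^\ell\,dy\Big)^{1/\ell}\quad(0<\ell<\infty).
$$
Our main results are the following three theorems.

\begin{theorem}
\label{T1}
Let $L\ge1$, $\|\varphi\|_\infty\le L$ and $0<T\le\min\{T(\varphi),L\}$.
Then there is a constant $C$, depending only on $N$, $p$, $\Omega$ and $L$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] For every $p>1$,
$$
|u(x,t)|\le C\big(1+d(x)^{-\frac1{p-1}}\big),\qquad x\in\Omega,\ 0\le t<T.
$$
\item[{\rm(ii)}] If $1<p<p_S$, then
$$
\|u(t)\|_\infty\le C(T-t)^{-\frac1{2(p-1)}},\qquad 0\le t<T.
$$
\end{itemize}
\end{theorem}
By (i), blow-up points lie on $\partial\Omega$, and the final profile $u(x,T):=\lim_{t\to T}u(x,t)$ exists in $\Omega$.

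\begin{theorem}
\label{T2}
Let $p>1$, $p\ne p_S$ and $T=T(\varphi)<\infty$. Then, for every $\rho>0$,
$$
\lim_{t\to T}\|u(t)\|_{N(p-1),\rho}=\infty.
$$
Moreover, for every blow-up point $a$,
\begin{equation}
\label{eq:local}
\lim_{t\to T}\int_{\Omega(a,\rho)}|u(x,t)|^{N(p-1)}\,dx=\infty.
\end{equation}
\end{theorem}

\begin{theorem}
\label{T3}
Let $p>1$ and $T=T(\varphi)<\infty$. Assume that
\begin{equation}
\label{eq:nonexc}
p\ne1+\frac2j\qquad\mbox{for all integers $j$ with $1\le j\le N-2$}.
\end{equation}
Then there is $c>0$ such that, for every blow-up point $a$,
\begin{equation}
\label{eq:profile}
\sup_{x\in B(a-r\nu(a),\,r/2)}|u(x,t)|\ge c\,r^{-\frac1{p-1}}
\qquad\mbox{if}\quad 0<r\le c,\quad 0\le T-t\le cr^2.
\end{equation}
Furthermore, for every $\rho>0$,
\begin{equation}
\label{eq:log}
\liminf_{t\to T}\frac1{|\log(T-t)|}\int_{\Omega(a,\rho)}|u(x,t)|^{N(p-1)}\,dx>0.
\end{equation}
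Whether or not there is a blow-up point,
$\displaystyle\liminf_{t\to T}|\log(T-t)|^{-1}\|u(t)\|_{q,\rho}^q>0$.
\end{theorem}
Some comments on these statements are in order.
\begin{itemize}
\item[(i)]
Nothing is assumed about sign, symmetry, spatial decay or the type of the blow-up, and $q\le1$ is allowed.
The solutions of \cite{IS} with unbounded initial data belong to $BUC(\Omega)$ for $t>0$,
so they are covered after a shift of time.
\item[(ii)]
Condition \eqref{eq:nonexc} holds if $p<p_S$, if $p>3$, and if $N\le3$ and $p\ne p_S$.
At the $N-3$ supercritical exponents excluded by \eqref{eq:nonexc}, Theorem~\ref{T2} applies but we obtain no rate.
\item[(iii)]
Theorem~\ref{T2} is not expected to hold for $p=p_S$.
The blow-up solutions constructed in \cite{WYZZ} and \cite{FWZ} are, to leading order,
finite sums of rescaled steady states, whose $L^q$ norms do not depend on the scale.
\end{itemize}
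Theorems~\ref{T1} and \ref{T3} and \eqref{eq:IS} give two-sided estimates.
We write $f\asymp g$ if $f/g$ lies between two positive constants.
\begin{corollary}
Let $T=T(\varphi)<\infty$.
\begin{itemize}
\item[{\rm(i)}] If $p<p_S$, then $\|u(t)\|_\infty\asymp(T-t)^{-\frac1{2(p-1)}}$ as $t\to T$.
\item[{\rm(ii)}] Under \eqref{eq:nonexc},
$\sup_{B(a-r\nu(a),r/2)}|u(\cdot,T)|\asymp r^{-\frac1{p-1}}$ as $r\to0$, at every blow-up point $a$.
\item[{\rm(iii)}] If $N=1$, then $\|u(t)\|_{q,\rho}^q\asymp|\log(T-t)|$ as $t\to T$.
\end{itemize}
\end{corollary}

\begin{remark}
\rm
For the equation $\partial_tu=\Delta u+|u|^{p-1}u$, type~I blow-up in the subcritical range was proved in
\cite{GK} and \cite{GMS}, and in nonconvex domains by Miura, Takahashi and Zhanpeisov \cite{MTZ}.
The critical norm problem goes back to \cite{BC}.
Mizoguchi and Souplet \cite{MS} solved it for type~I blow-up.
In the supercritical range, Miura and Takahashi proved that the critical norm is unbounded in general domains \cite{MT1}
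and tends to infinity in $\R^N$ \cite{MT2}.
Rates in $\R^N$, which are optimal if the weak critical norm stays bounded, are given in \cite{BMT}.
In problem~\eqref{eq:P} the critical norm is taken in the interior,
and it gives no direct control of the nonlinear term, which lives on the boundary.
\end{remark}

Let us describe the proofs and the origin of their ingredients.
We use the weighted energy of Giga and Kohn \cite{GK}, which is monotone for \eqref{eq:P} in the half-space \cite{CF}.
In a curved domain we differentiate it along a vector field adapted to the boundary.
The errors are absorbed by taking a supremum over centers and scales,
as was done for the Dirichlet problem in \cite{BS} and \cite{MTZ}.
The outcome is that the energy in a ball of radius $r$ is $O(r^\alpha)$, where
$$
\alpha:=N-2-2m .
$$
Note that $\alpha$ has the sign of $p-p_S$, and that \eqref{eq:nonexc} means $\alpha\notin\{0,1,2,\dots\}$.
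If $\alpha<0$, this bound alone excludes type~II blow-up. No Liouville theorem or bootstrap is needed.

For Theorems~\ref{T2} and \ref{T3} we combine rescaling and backward uniqueness, following \cite{ESS} and \cite{MT2}.
If the final profile is small, then the rescaled solutions tend to zero inside the half-space,
and their energy survives only as a defect measure on the boundary.
If $\alpha$ is not an integer, Marstrand's theorem excludes such a measure; this idea is taken from Wang and Wei \cite{WW}.
For arbitrary $\alpha>0$ we prove a regularity criterion which involves a single time (Lemma~\ref{L:slice}).
It shows that each of about $h^{-\alpha}$ disjoint balls of radius comparable to $h$
along the defect measure carries a fixed amount of $\int|u|^q\,dx$.
Letting $h\to0$, we obtain Theorem~\ref{T2} as a full limit.
\vspace{5pt}

Section~2 collects known tools and fixes a normalization.
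Theorem~\ref{T1} is proved in Section~3, and Theorems~\ref{T2} and \ref{T3} in Section~4.
Section~5 contains applications to the blow-up time and to other Lebesgue norms.

\section{Preliminaries}
By truncating the signed distance to $\partial\Omega$ we obtain a function $\delta$ with finite $C^{2+\theta}(\R^N)$ norm such that
$$
\Omega=\{\delta>0\},\qquad\partial\Omega=\{\delta=0\},\qquad|\nabla\delta|\le1,
$$
and $\delta$ is the signed distance in a uniform neighborhood of $\partial\Omega$.
Thus $\nu=-\nabla\delta$ on $\partial\Omega$. Put
$$
Q(x,t,r):=\big(\overline\Omega\cap B(x,r)\big)\times(t-r^2,t].
$$

\begin{lemma}
\label{L:lin}
Let $f$ be a bounded classical solution of the heat equation in $\Omega\times[t_1,t_2]$
with $|\partial_\nu f|\le b|f|$ on $\partial\Omega$, where $b\ge1$. Then
$\|f(t)\|_\infty\le2e^{Cb^2(t-t_1)}\|f(t_1)\|_\infty$, where $C$ depends only on $\Omega$.
\end{lemma}
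{\bf Proof.}
For large $C$, the function $W=e^{Cb^2(t-t_1)}(1+e^{-2b\delta})$ satisfies
$\partial_tW\ge\Delta W$ and $\partial_\nu W=bW$. Compare $\pm f$ with $\|f(t_1)\|_\infty W$.
$\Box$\vspace{5pt}

By Lemma~\ref{L:lin} and continuity there is $c_0=c_0(p,\Omega)>0$ such that, if $A\ge1$ and $\|u(t)\|_\infty\le A$, then
\begin{equation}
\label{eq:short}
T(\varphi)>t+c_0A^{-2/m}\qquad\mbox{and}\qquad|u|\le4A\quad\mbox{in}\quad\Omega\times[t,t+c_0A^{-2/m}].
\end{equation}
The next lemma is the scaled form of the standard H\"older and Schauder estimates for the Neumann problem
(see \cite{LSU} and \cite{Li}).
They apply because the derivative of $|u|^{p-1}u$ is locally H\"older continuous.

\begin{lemma}
\label{L:reg}
Let $0<r\le1$, and let $u$ be a solution with $|u|\le Ar^{-m}$ in $Q(x,t,r)$. Then
$$
r|\nabla u|+r^2|\nabla^2u|+r^2|\partial_tu|\le C_Ar^{-m}\quad\mbox{in}\quad Q(x,t,r/2),
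$$
and these derivatives satisfy the corresponding scaled H\"older estimates.
The constant $C_A$ depends on $\Omega$ only through the above bounds for $\delta$.
\end{lemma}

\begin{lemma}
\label{L:BU}
Let $v\in C(\R^N_+\times(-\infty,0])$ solve the heat equation and satisfy $|v(y,s)|\le Cy_N^{-m}$.
If $v(\cdot,0)$ vanishes in a nonempty open set, then $v\equiv0$.
\end{lemma}
{\bf Proof.}
The function $v(\cdot,0)$ is real analytic, so it vanishes in $\R^N_+$.
For $h>0$, $v$ and its derivatives are bounded in $\{y_N>h\}$.
By the theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite[Theorem~5.1]{ESS},
a solution of the heat equation in a half-space which is bounded together with its derivatives
and vanishes at the final time is identically zero. No boundary condition is required.
Since $h$ is arbitrary, the lemma follows.
$\Box$

\begin{lemma}
\label{L:Mar}
Let $\alpha>0$ and let $\mu_0\ne0$ be a Radon measure on $\R^N$. If
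\begin{equation}
\label{eq:Theta}
\Theta(b,r):=r^{-\alpha}\int e^{-|y-b|^2/4r^2}\,d\mu_0(y)
\end{equation}
has a positive finite limit as $r\to0$ for every $b\in\supp\mu_0$, then $\alpha$ is an integer.
\end{lemma}
{\bf Proof.}
Apply Karamata's Tauberian theorem \cite[Section~XIII.5]{Fe} to $\tau\mapsto\mu_0(B(b,\sqrt\tau))$.
It shows that $\lim_{r\to0}r^{-\alpha}\mu_0(B(b,r))$ exists in $(0,\infty)$ for every $b\in\supp\mu_0$.
By Marstrand's theorem \cite[Theorem~14.10]{Ma},
this can happen on a set of positive $\mu_0$ measure only if $\alpha$ is an integer.
$\Box$\vspace{5pt}

We now normalize the problem. Let $L$ and $T$ be as in Theorem~\ref{T1} and put $t_*:=c_0L^{-2/m}$.
By \eqref{eq:short}, the estimates of Theorem~\ref{T1} hold for $t\le t_*$, so we may assume $T>t_*$.
By Lemma~\ref{L:reg}, $|u|+|\nabla u|\le C_L$ for $t_*/2\le t\le t_*$.
Given $\epsilon\in(0,1)$, we replace $u$ by $r_0^mu(r_0x,t_*+r_0^2t)$, where $r_0=r_0(N,p,\Omega,L,\epsilon)$ is small,
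and we change $\Omega$, $\delta$ and $T$ accordingly. Then the following hold.
\begin{itemize}
\item[(N1)] $|\nabla\delta|\le1$, $\|\nabla^2\delta\|_{C^\theta(\R^N)}\le\epsilon$,
and $\delta$ is the signed distance in $\{d<10\}$.
\item[(N2)] $u$ is a solution for $-10\le t<T$, where $0<T\le T_0:=L/r_0^2$, and $|u|+|\nabla u|\le1$ for $t\le0$.
For each $S<T$, the functions $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$
are bounded and uniformly H\"older continuous for $t\le S$.
\end{itemize}
In Sections~3 and 4 we use only (N1) and (N2); the connectedness of $\Omega$ plays no role.
The number $\epsilon=\epsilon(N,p)$ is fixed in Lemma~\ref{L:Morrey}.
Unless other dependence is indicated, the constants in the lemmas below depend only on $N$, $p$, $\theta$ and $T_0$.

\section{Proof of Theorem~\ref{T1}}
For $z=(a,t_0)\in\partial\Omega\times[0,T]$ and $0<r\le2$, set
$$
w(y,s):=r^mu(a+ry,t_0-r^2),\qquad r=e^{-s/2},\qquad y\in\Omega_s:=e^{s/2}(\Omega-a).
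$$
With $g(y):=e^{-|y|^2/4}$ we have
\begin{equation}
\label{eq:w}
g\,\partial_sw=\mbox{div}\,(g\nabla w)-\frac m2gw\quad\mbox{in }\Omega_s,\qquad
\partial_\nu w=|w|^{p-1}w\quad\mbox{on }\partial\Omega_s.
\end{equation}
Define
\begin{gather*}
H:=\frac12\int_{\Omega_s}w^2g\,dy,\qquad
D:=\int_{\Omega_s}|\nabla w|^2g\,dy+mH,\qquad
P:=\int_{\partial\Omega_s}|w|^{p+1}g\,d\sigma,\\
E:=\frac D2-\frac P{p+1},\qquad F:=\int_{\Omega_s}|\partial_sw|^2g\,dy,\\
J:=\int_{\Omega_s}(|\nabla w|^2+w^2)(1+|y|^4)g\,dy+\int_{\partial\Omega_s}|w|^{p+1}(1+|y|^4)g\,d\sigma.
\end{gather*}
These are functions of $s$. When we regard $E$ and $H$ as functions of the center and the radius,
we write $E_z(r)$ and $H_z(r)$. For fixed $r$ they are continuous in $z\in\partial\Omega\times[0,T]$, by (N2).

\begin{lemma}
\label{L:id}
There is a constant $C$, depending only on $N$ and $p$, such that
\begin{align}
\label{eq:E'}
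E'&\le-\frac12F+C\epsilon e^{-s/2}J,\\
\label{eq:H'}
H'&\ge\frac14H+\frac{p-1}4D-(p+1)E-C\epsilon e^{-s/2}J.
\end{align}
\end{lemma}
{\bf Proof.}
Put $\psi(x):=(x-a)\cdot\nabla\delta(x)-\delta(x)$.
Since $\psi(a)=0$ and $\nabla\psi=(\nabla^2\delta)(x-a)$, we have
$$
|\nabla\psi|\le\epsilon|x-a|,\qquad|\psi|\le\min\{\epsilon|x-a|^2,\,2|x-a|\}.
$$
Hence the vector field $V(y,s):=(2r)^{-1}(\psi\nabla\delta)(a+ry)$ satisfies
\begin{equation}
\label{eq:V}
|V|\le\epsilon r|y|^2,\qquad|\nabla V|\le C\epsilon r|y|.
\end{equation}
On $\partial\Omega_s$ we have $V\cdot\nu=y\cdot\nu/2$, which is the normal velocity of $\partial\Omega_s$. Therefore
\begin{align*}
\frac d{ds}\int_{\Omega_s}f\,dy&=\int_{\Omega_s}[\partial_sf+\mbox{div}\,(fV)]\,dy,\\
\frac d{ds}\int_{\partial\Omega_s}f\,d\sigma&=\int_{\partial\Omega_s}[\partial_sf+V\cdot\nabla f+f\,\mbox{div}_{\rm tan}V]\,d\sigma,
\end{align*}
where $\mbox{div}_{\rm tan}$ is the tangential divergence. With $\dot w:=\partial_sw+V\cdot\nabla w$, this gives
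$$
E'=\int_{\Omega_s}\Big(\nabla w\cdot\nabla\dot w+\frac m2w\dot w\Big)g\,dy
-\int_{\partial\Omega_s}|w|^{p-1}w\dot wg\,d\sigma+{\cal R}
=-\int_{\Omega_s}\dot w\,\partial_sw\,g\,dy+{\cal R}
$$
by \eqref{eq:w}, where
\begin{align*}
{\cal R}:=&\int_{\Omega_s}\Big[\Big(\frac{|\nabla w|^2}2+\frac m4w^2\Big)\mbox{div}\,(gV)
-g\sum_{i,j}\partial_iV_j\,\partial_iw\,\partial_jw\Big]dy\\
&-\frac1{p+1}\int_{\partial\Omega_s}|w|^{p+1}(V\cdot\nabla g+g\,\mbox{div}_{\rm tan}V)\,d\sigma.
\end{align*}
The computation is legitimate because $\nabla\partial_tu$ is uniformly locally square integrable before the time $T$.
This follows from (N2) and the Caccioppoli inequality for the difference quotients of $u$ in $t$.
By \eqref{eq:V}, $|{\cal R}|\le C\epsilon rJ$. Since
$-\dot w\,\partial_sw\le-\frac12|\partial_sw|^2+\frac12|V|^2|\nabla w|^2$, we obtain \eqref{eq:E'}.

In the same way,
$$
H'=\int_{\Omega_s}w\,\partial_sw\,g\,dy+\frac12\int_{\Omega_s}\mbox{div}\,(w^2gV)\,dy\ge P-D-C\epsilon rJ.
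$$
Since $P-D=\frac{p-1}2D-(p+1)E$ and $(p-1)D\ge H$, inequality \eqref{eq:H'} follows.
$\Box$\vspace{5pt}

For $x\in\R^N$ and $0<r\le1$, we introduce the scale invariant quantity
$$
I(x,t,r):=r^{-\alpha-2}\int_{t-r^2}^t
\Big[\int_{\Omega(x,r)}\Big(|\nabla u|^2+\frac{u^2}{r^2}\Big)dy+\int_{\partial\Omega(x,r)}|u|^{p+1}d\sigma\Big]dt'.
$$

\begin{lemma}
\label{L:Morrey}
If $\epsilon=\epsilon(N,p)$ is small enough, then
\begin{equation}
\label{eq:Morrey}
I(x,t,r)+r^{-\alpha}\iint_{Q(x,t,r)}|\partial_tu|^2\,dydt'\le C
\end{equation}
for $x\in\R^N$, $0<r\le1$ and $0\le t\le T-r^2$.
Furthermore, for $z\in\partial\Omega\times[0,T]$ and $0<r'\le r\le1$,
\begin{equation}
\label{eq:mono}
E_z(r)\le C,\qquad E_z(r')\le E_z(r)+Cr,\qquad C^{-1}H_z(r')\le E_z(r)+Cr.
\end{equation}
\end{lemma}
{\bf Proof.}
For $-1\le S<T$, put
$$
K(S):=1+\sup\{I(a,t,r):a\in\partial\Omega,\ 0<r\le1,\ -5\le t\le S-r^2\}.
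$$
By (N2), $K(S)$ is finite, and $I(a,t,r)\le C(N,p)$ for $t\le0$.
In Steps~1--3 the constants depend only on $N$ and $p$.
\vspace{3pt}

{\it Step 1: arbitrary centers.}
Let $0<r\le1$ and $0\le t\le S-r^2$.
If $x\in\Omega$ and $d(x)=r/2$, then $B(x,r/2)\subset\Omega(a,r)$ for some $a\in\partial\Omega$.
The interior $L^2$--$L^\infty$ estimate for the heat equation then gives $|u(x,t)|^2\le CK(S)r^{-2m}$.
By the maximum principle and (N2),
\begin{equation}
\label{eq:int0}
|u(x,t)|^2\le CK(S)r^{-2m}\qquad\mbox{if}\quad d(x)\ge r/2,\quad-10\le t\le S-r^2.
\end{equation}
Hence $r^2|\nabla u|^2+r^4|\partial_tu|^2$ has the same bound if $d(x)\ge3r/4$ and $-6\le t\le S-r^2$.
The part of any ball of radius $r$ in which $d<3r/4$ is covered by $C$ balls of radius $r$ centered on $\partial\Omega$.
Thus
\begin{equation}
\label{eq:allx}
I(x,t,r)\le CK(S),\qquad x\in\R^N,\quad0<r\le1,\quad-5\le t\le S-r^2.
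\end{equation}

{\it Step 2: energy estimates.}
Let $z=(a,t_0)$ with $0\le t_0\le S<T$, and let $s\ge-\log4$.
Put $\varrho:=e^{-s/2}/2\le1$. The interval $[s,s+1]$ corresponds to times in $[t_0-4\varrho^2,t_0-\varrho^2]$.
We cover this time slab by cylinders of radius $\varrho$ and sum \eqref{eq:allx} against the Gaussian weight.
This gives $\int_s^{s+1}J\,ds'\le CK(S)$, and hence
$$
\int_s^\infty\epsilon e^{-s'/2}J\,ds'\le Ck(s),\qquad\mbox{where}\quad k(s):=\epsilon K(S)e^{-s/2}.
$$
Since $t_0<T$, both $E$ and $H$ tend to zero as $s\to\infty$. Thus \eqref{eq:E'} yields
\begin{equation}
\label{eq:Eb}
-Ck(s)\le E(s')\le E(s)+Ck(s)\quad(s'\ge s),\qquad
\frac12\int_s^\infty F\,ds'\le E(s)+Ck(s).
\end{equation}
We multiply \eqref{eq:H'} by $e^{-(s'-s)/4}$ and integrate over $s'\in(s,\infty)$ to get
$$
H(s)+\frac{p-1}4\int_s^\infty e^{-(s'-s)/4}D\,ds'\le4(p+1)E(s)+Ck(s).
$$
Since $P=(p+1)(D/2-E)$, we conclude that
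\begin{equation}
\label{eq:all}
H(s)+\int_s^{s+1}(D+P+F)\,ds'\le C\,[E(s)+C'k(s)].
\end{equation}

{\it Step 3: absorption.}
The interval $-\log4\le s\le-\log3$ corresponds to the times $t_0-4\le t\le t_0-3$.
By \eqref{eq:allx} with $r=1$ and with $S-1$ in place of $S$, the integral of $J$ over this interval is at most $CK(S-1)$.
So the interval contains a point at which $E\le CK(S-1)$. By \eqref{eq:Eb},
\begin{equation}
\label{eq:Eup}
E(s)\le CK(S-1)+C\epsilon K(S),\qquad s\ge-\log3.
\end{equation}
Given $0<r\le1$ and $0\le t\le S-r^2$, we use \eqref{eq:all} and \eqref{eq:Eup} with $t_0=t+r^2$ and $s=-\log(2r^2)$.
This bounds $I(a,t,r)$, and we arrive at
$$
K(S)\le CK(S-1)+C\epsilon K(S),\qquad0\le S<T.
$$
Fix $\epsilon$ with $C\epsilon\le1/2$. Then $K(S)\le2CK(S-1)$, so $K(S)\le C(N,p,T_0)$ for all $S<T$.
\vspace{3pt}

{\it Step 4: conclusion.}
The bound for $I$ now follows from \eqref{eq:allx}.
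For $x\in\partial\Omega$, the bound for $\partial_tu$ follows from \eqref{eq:all}, \eqref{eq:Eup} and the identity
$$
e^{-(m+2)s/2}\partial_tu=\partial_sw+\frac12y\cdot\nabla w+\frac m2w.
$$
It extends to all $x$ as in Step~1.
Finally, \eqref{eq:Eb}--\eqref{eq:Eup} give \eqref{eq:mono} for $t_0<T$, and the case $t_0=T$ follows by continuity.
$\Box$

\begin{lemma}
\label{L:int}
Put $d_1(x):=\min\{d(x),1\}$. Then
\begin{equation}
\label{eq:int}
|u|+d_1|\nabla u|+d_1^2|\partial_tu|\le Cd_1^{-m}\quad\mbox{in}\quad\Omega\times[0,T).
\end{equation}
\end{lemma}
{\bf Proof.}
By \eqref{eq:int0}, $|u(x,t)|\le C\min\{d_1(x),\sqrt{T-t}\}^{-m}$.
Let ${\cal G}(y,\tau)$ be the heat kernel, and let $\zeta\in C_0^\infty(B(0,1)\times(-1,1))$ be equal to one near the origin.
For $\tau>0$ put
$$
\Phi:=-(\partial_\tau-\Delta)(\zeta{\cal G})=2\nabla\zeta\cdot\nabla{\cal G}-(\partial_\tau\zeta-\Delta\zeta){\cal G}.
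$$
This function vanishes near the origin, so $|\Phi(y,\tau)|\le C_j\tau^j$ for every $j$.
With $r:=d_1(x)/2$, Green's formula gives
$$
u(x,t)=\int_0^1\int_{B(0,1)}\Phi(y,\tau)\,u(x+ry,t-r^2\tau)\,dyd\tau.
$$
In this integral $|u|\le C(r\sqrt\tau)^{-m}$. Hence $|u(x,t)|\le Cr^{-m}$.
The other bounds follow from interior estimates.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T1}.}
Assertion (i) follows from Lemma~\ref{L:int}.
Let $\alpha<0$, and suppose that (ii) fails.
Then there are solutions $u_k$ satisfying (N2) with $T_k\le T_0$, and times $S_k<T_k$, such that
$$
M_k:=\sup_{-10\le t\le S_k}(T_k-t)^{m/2}\|u_k(t)\|_\infty\to\infty.
$$
Choose $x_k\in\Omega$ and $t_k\le S_k$ with $(T_k-t_k)^{m/2}|u_k(x_k,t_k)|\ge M_k/2$, and put
$$
\lambda_k:=|u_k(x_k,t_k)|^{-1/m},\qquad v_k(y,s):=\lambda_k^mu_k(x_k+\lambda_ky,t_k+\lambda_k^2s).
$$
Then $\lambda_k^2/(T_k-t_k)\to0$ and $\lambda_k\to0$. In particular $t_k>0$ for large $k$.
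Moreover $|v_k(0,0)|=1$, $|v_k|\le2$ for $s\le0$, and $d(x_k)\le C\lambda_k$ by \eqref{eq:int}.
By Lemma~\ref{L:reg}, a subsequence of $v_k$ converges with its first derivatives, locally uniformly up to the boundary,
to a function $v$ on $\overline\Pi\times(-\infty,0]$. Here $\Pi$ is a half-space and $|v(0,0)|=1$.

For any $R>0$ and large $k$, estimate \eqref{eq:Morrey} applies to $Q(x_k,t_k,R\lambda_k)$. Hence
$$
\int_{-R^2}^0\int_{\Pi\cap B(0,R)}|\partial_sv|^2\,dyds\le CR^\alpha.
$$
Letting $R\to\infty$, we see that $v$ does not depend on $s$. Then the bound for $I$ gives
$$
\int_{\Pi\cap B(0,R)}|\nabla v|^2\,dy+\int_{\partial\Pi\cap B(0,R)}|v|^{p+1}\,d\sigma\le CR^\alpha.
$$
Letting $R\to\infty$ again, we obtain $v\equiv0$. This is a contradiction.
$\Box$

\section{Proof of Theorems~\ref{T2} and \ref{T3}}
We first show that a large value of $u$ forces a lower bound for the energy at all larger scales.
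The choice of the point is a doubling argument as in \cite{Hu} and \cite{PQS}.

\begin{lemma}
\label{L:nondeg}
For any $\kappa\in(0,1]$ there are positive constants $\epsilon_\kappa$, $\rho_\kappa$ and $C_\kappa$ with the following property.
If $0<r\le\rho_\kappa$, $t<T$ and $|u(x,t)|\ge\kappa r^{-m}$, then there is $z=(a,t_0)\in\partial\Omega\times(0,T)$ such that
$$
|a-x|\le C_\kappa r,\qquad t-\frac{r^2}2\le t_0\le t,\qquad
E_z(\varrho)\ge\epsilon_\kappa\quad\mbox{for}\quad\frac r2\le\varrho\le\rho_\kappa.
$$
\end{lemma}
{\bf Proof.}
The constants in this proof may depend on $\kappa$.
Put $\Lambda:=(\kappa/|u|)^{1/m}$, so that $\Lambda(x,t)\le r$.
We start from $(x,t)$. If $\Lambda=\lambda$ at the current point $(x',t')$ and
$\Lambda<\lambda/2$ at some point of $Q(x',t',\lambda/2)$, we move to that point.
Since $u$ is bounded up to the time $t$, the process stops.
We obtain $(x_0,t_0)$ and $\lambda\le r$ such that $|x_0-x|\le r$, $t-r^2/2\le t_0\le t$ and
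$$
|u(x_0,t_0)|=\kappa\lambda^{-m},\qquad|u|\le(\lambda/2)^{-m}\quad\mbox{in}\quad Q(x_0,t_0,\lambda/2).
$$
If $\rho_\kappa$ is small, then $t_0>0$ by (N2), and $d(x_0)\le C\lambda$ by \eqref{eq:int}.
Let $a$ be a boundary point nearest to $x_0$.
By Lemma~\ref{L:reg}, $|u|\ge\kappa\lambda^{-m}/2$ in $Q(x_0,t_0,2c\lambda)$ for some $c\in(0,1/8)$.
Hence $H_z(c\lambda)\ge c'>0$.
By \eqref{eq:mono}, $E_z(\varrho)\ge c'/C-C\varrho$ for $r/2\le\varrho\le1$, and the lemma follows.
$\Box$\vspace{5pt}

We call $\{v_k\}$ a {\it rescaled sequence} based at $(a_k,t_k)\in\partial\Omega\times[0,T]$ with scales $r_k\to0$ if
$$
v_k(y,s)=r_k^mu(a_k+r_kO_ky,\,t_k+r_k^2s),
$$
where the $O_k$ are orthogonal matrices with $O_ke_N+\nu(a_k)\to0$.
The spatial domains $\Omega^k$ of the $v_k$ converge to $\R^N_+$ locally in $C^2$.
We write $E^k_z(r)$ for the energies of $v_k$.
By scale invariance, Lemmas~\ref{L:Morrey}, \ref{L:int} and \ref{L:nondeg} apply to $v_k$,
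with the error $Cr$ in \eqref{eq:mono} replaced by $Cr_kr$.
Let ${\cal I}$ be a bounded time interval on which \eqref{eq:Morrey} holds for $v_k$ with a fixed radius.
The one-dimensional Sobolev inequality in $y_N$ then gives, for $0<h<1$ and large $k$,
\begin{equation}
\label{eq:strip}
\int_{\cal I}\int_{\Omega^k\cap B(0,R)\cap\{y_N<h\}}v_k^2\,dyds\le C_{R,{\cal I}}\,h.
\end{equation}

The next lemma is the regularity criterion at a single time. It holds for all $p>1$.
Define $\kappa_0\in(0,1)$ by $\kappa_0^{2(p-1)}=1/10$.

\begin{lemma}
\label{L:slice}
There is $R_*\ge1$, which may depend on $u$, with the following property.
If $x\in\overline\Omega$, $0<h\le1/R_*$, $0\le t<T-h^2$ and
\begin{equation}
\label{eq:bad}
|u(x,t+h^2)|\ge\kappa_0h^{-m},
\end{equation}
then
$$
\int_{\Omega(x,R_*h)}|u(y,t)|^q\,dy\ge\frac1{R_*}.
$$
\end{lemma}
{\bf Proof.}
Suppose not. Then there are $(x_k,t_k,h_k)$ satisfying \eqref{eq:bad}, $h_k\le1/k$ and
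\begin{equation}
\label{eq:smallq}
\int_{\Omega(x_k,kh_k)}|u(y,t_k)|^q\,dy<\frac1k.
\end{equation}
If \eqref{eq:bad} also holds for some $(x',t_k,h')$ with $h'\le h_k/2$ and $|x'-x_k|\le kh_k/2$,
we replace $(x_k,h_k)$ by $(x',h')$.
This preserves \eqref{eq:smallq}, because $B(x',kh')\subset B(x_k,kh_k)$.
It can be done only finitely often, because $u$ is bounded up to the time $t_k+h_k^2$.
We may thus assume that no such $(x',h')$ exists.

Let $a_k$ be a boundary point nearest to $x_k$. By \eqref{eq:int}, $|a_k-x_k|\le Ch_k$.
Let $v_k$ be a rescaled sequence based at $(a_k,t_k)$ with scales $h_k$. For large $k$,
\begin{equation}
\label{eq:vk}
|v_k(y,s)|\le\kappa_0s^{-m/2}\qquad\mbox{if}\quad|y|\le k/4,\quad0<s\le1/4.
\end{equation}
By \eqref{eq:smallq} and \eqref{eq:int}, $v_k(\cdot,0)\to0$ locally uniformly in $\R^N_+$.
Since $v_k$ exists up to $s=1$, estimate \eqref{eq:Morrey} holds for $v_k$ on all the cylinders $B(y,1/2)\times(0,1/4]$.

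Put $\eta(y):=e^{-|y|}$, $Y_k(s):=\int_{\Omega^k}v_k^2\eta\,dy$ and $b(s):=\kappa_0^{p-1}s^{-1/2}$.
The divergence theorem, applied with the rescaled field $\nabla\delta$, gives
$$
\int_{\partial\Omega^k}v_k^2\eta\,d\sigma\le2\int_{\Omega^k}|v_k||\nabla v_k|\eta\,dy+CY_k.
$$
Using this and \eqref{eq:vk}, we obtain for $0<s\le1/4$
\begin{align*}
Y_k'&\le-2\int_{\Omega^k}|\nabla v_k|^2\eta\,dy+(2+4b)\int_{\Omega^k}|v_k||\nabla v_k|\eta\,dy+CbY_k+e_k\\
&\le(5b^2+C)Y_k+e_k=\Big(\frac1{2s}+C\Big)Y_k+e_k,
\end{align*}
where $e_k:=2\int_{\partial\Omega^k\setminus B(0,k/4)}|v_k|^{p+1}\eta\,d\sigma$.
By \eqref{eq:Morrey}, $\int_0^{1/4}e_k\,ds\to0$. Hence
\begin{equation}
\label{eq:Gron}
Y_k(s)\le Cs_0^{-1/2}\,[Y_k(s_0)+o(1)],\qquad0<s_0\le s\le1/4.
\end{equation}
On the other hand, for any compact set ${\cal K}\subset\R^N_+$, estimate \eqref{eq:Morrey} gives
$$
\int_{\cal K}v_k(y,s_0)^2\eta\,dy
\le2\int_{\cal K}v_k(y,0)^2\,dy+2s_0\int_0^{1/4}\!\!\int_{\Omega^k}|\partial_sv_k|^2\eta\,dyds\le o(1)+Cs_0,
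$$
with $C$ independent of ${\cal K}$.
By \eqref{eq:Morrey} and \eqref{eq:strip}, the contribution of $\Omega^k\setminus{\cal K}$ to $\int_0^{1/4}Y_k\,ds$
is as small as we wish if ${\cal K}$ and then $k$ are large. Therefore
$$
\limsup_{k\to\infty}\frac1\tau\int_\tau^{2\tau}Y_k(s_0)\,ds_0\le C\tau,\qquad0<\tau<\frac1{32}.
$$
Averaging \eqref{eq:Gron} over $s_0\in(\tau,2\tau)$, we get $\limsup_k\sup_{[1/16,1/4]}Y_k\le C\tau^{1/2}$.
Since $\tau$ is arbitrary, $Y_k\to0$ uniformly on $[1/16,1/4]$.
By \eqref{eq:vk} and Lemma~\ref{L:reg}, $v_k$ and $\nabla v_k$ tend to zero uniformly on bounded subsets of
$\overline{\Omega^k}\times[1/8,1/4]$.

Now apply Lemma~\ref{L:nondeg} at $(x_k,t_k+h_k^2)$, with $\kappa=\kappa_0$ and $r=h_k$.
In the rescaled variables we obtain $z_k=(b_k,\tau_k)$ with $|b_k|\le C$, $1/2\le\tau_k\le1$ and
$$
\int_{1/8}^{1/4}E^k_{z_k}(\sqrt{\tau_k-s})\,ds\ge\frac{\epsilon_{\kappa_0}}8.
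$$
The left-hand side tends to zero, by the convergence just proved and by \eqref{eq:Morrey},
which controls the Gaussian tails. This is a contradiction.
$\Box$\vspace{5pt}

Next we consider rescaled sequences of two kinds.
Either $t_k=T$ for all $k$, and we put $s_*:=0$;
or $t_k\to T$ and $(T-t_k)/r_k^2\to\infty$, and we put $s_*:=\infty$.
Such a sequence is called {\it vanishing} if $v_k\to0$ locally uniformly in $\R^N_+\times(-\infty,s_*)$.
Put $\Gamma:=\partial\R^N_+$.
A point $z\in\Gamma\times(-\infty,s_*)$ is called {\it singular} if $|v_k(y_k,s_k)|\to\infty$ for some $(y_k,s_k)\to z$.
For $z=(b,\tau)$ and $s<\tau$, put
$$
G_z(y,s):=\Big(\frac12-\frac1{p+1}\Big)(\tau-s)^{-\alpha/2}e^{-|y-b|^2/4(\tau-s)}.
$$

\begin{lemma}
\label{L:defect}
Let $\{v_k\}$ be vanishing. Along a subsequence, there are Radon measures $\mu$ and $\omega$ on $\R^N\times(-\infty,s_*)$ such that
$$
|\nabla v_k|^2dyds\rightharpoonup\mu,\qquad|v_k|^{p+1}d\sigma ds\rightharpoonup\mu,\qquad|\partial_sv_k|^2dyds\rightharpoonup\omega,
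$$
$\supp\mu\subset\Gamma\times(-\infty,s_*)$, and the following hold.
\begin{itemize}
\item[{\rm(i)}] If $z_k=(b_k,\tau_k)\to z=(b,\tau)$, where $b_k\in\partial\Omega^k$ and $\tau_k\le s_*$, then
$$
\int\chi(s)E^k_{z_k}(\sqrt{\tau_k-s})\,ds\to\int\chi(s)G_z\,d\mu\qquad\mbox{for all }\chi\in C_c((-\infty,\tau)).
$$
\item[{\rm(ii)}] $\mu(B(b,r)\times{\cal I})\le Cr^\alpha|{\cal I}|$ for $b\in\Gamma$, $r>0$
and bounded intervals ${\cal I}$ with $\sup{\cal I}+r^2<s_*$.
\item[{\rm(iii)}] Every point of $\supp\mu$ is singular, and every singular point $z=(b,\tau)$ satisfies
\begin{equation}
\label{eq:dens}
\int\chi(s)G_z\,d\mu\ge\epsilon_1\int\chi\,ds\qquad\mbox{for all }0\le\chi\in C_c((-\infty,\tau)).
\end{equation}
\end{itemize}
\end{lemma}
{\bf Proof.}
By \eqref{eq:Morrey}, the three sequences of measures converge along a subsequence.
By interior estimates their limits are supported in $\Gamma\times(-\infty,s_*)$.
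By \eqref{eq:strip}, $v_k\to0$ in $L^2_{loc}$ up to the boundary. Hence, for any test function $\phi$,
$$
\iint_{\Omega^k}|\nabla v_k|^2\phi-\iint_{\partial\Omega^k}|v_k|^{p+1}\phi
=-\iint_{\Omega^k}v_k(\phi\,\partial_sv_k+\nabla v_k\cdot\nabla\phi)\to0.
$$
So the first two limits coincide.
Now (i) follows from the definition of $E$, since \eqref{eq:Morrey} controls the Gaussian tails uniformly in $k$.

By (i) and \eqref{eq:mono}, $\int\chi G_z\,d\mu\le C\int\chi\,ds$ for $\chi\ge0$.
If $|{\cal I}|\le r^2$ and $\tau=\sup{\cal I}+r^2$, then $G_z\ge cr^{-\alpha}$ on $B(b,r)\times{\cal I}$.
This proves (ii) for short intervals, and the general case follows by subdivision.

If a subsequence of $v_k$ is bounded in a neighborhood of $z$, then by Lemma~\ref{L:reg}
its gradients tend to zero uniformly in a smaller neighborhood, and $z\notin\supp\mu$.
By a diagonal choice, every point of $\supp\mu$ is therefore singular.
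Finally, let $|v_k(y_k,s_k)|\to\infty$ with $(y_k,s_k)\to z$.
We apply Lemma~\ref{L:nondeg} to $v_k$ with $\kappa=1$ and $r=|v_k(y_k,s_k)|^{-1/m}$.
It gives centers $z_k\to z$ such that $E^k_{z_k}\ge\epsilon_1$ on intervals of radii which exhaust $(0,\infty)$.
Then (i) implies \eqref{eq:dens}.
$\Box$

\begin{lemma}
\label{L:nodefect}
If $\alpha\notin\{0,1,2,\dots\}$, then $\mu=0$ in Lemma~{\rm\ref{L:defect}}.
\end{lemma}
{\bf Proof.}
Suppose that $\mu({\cal K})>0$ for some compact set ${\cal K}\subset\supp\mu$.
For $z=(b,\tau)$, put $U(z,\varrho):=B(b,\varrho)\times(\tau-\varrho^2,\tau+\varrho^2)$.
For small $\varrho$, take a maximal disjoint family of sets $U(z,\varrho)$ with $z\in{\cal K}$.
The corresponding sets $U(z,2\varrho)$ cover ${\cal K}$,
so by Lemma~\ref{L:defect}~(ii) the family has at least $c\varrho^{-\alpha-2}$ members.
Since $\omega$ is locally finite, one of them satisfies
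$$
\omega(U(z,\varrho))\le C_{\cal K}\varrho^{\alpha+2}.
$$
Choose $\lambda_j>0$ with $j\lambda_j\to0$ and $j^{\alpha+2}\lambda_j^2\to0$,
and let $(b_j,\tau_j)\in{\cal K}$ be the point obtained for $\varrho=2j\lambda_j$. Put
$$
\tilde v_j(y,s):=\lambda_j^mv_k(\tilde b_j+\lambda_jy,\,\tau_j+\lambda_j^2s),
$$
where $\tilde b_j$ is a point of $\partial\Omega^k$ nearest to $b_j$.
Since $(b_j,\tau_j)$ is singular, we can take $k=k(j)\ge j$ so large that
\begin{gather*}
|\tilde v_j|\le1/j\quad\mbox{in}\quad U(0,j)\cap\{y_N\ge1/j\},\qquad\sup_{U(0,1/j)}|\tilde v_j|\ge j,\\
\iint_{U(0,j)}|\partial_s\tilde v_j|^2\,dyds\le2C_{\cal K}\lambda_j^{-\alpha}(2j\lambda_j)^{\alpha+2}.
\end{gather*}
Here the sets are intersected with the domain of $\tilde v_j$.
Thus $\{\tilde v_j\}$ is a vanishing sequence with $s_*=\infty$, the origin is singular,
and $\partial_s\tilde v_j\to0$ in $L^2_{loc}$.
Let $\tilde\mu$ be its measure given by Lemma~\ref{L:defect}. By \eqref{eq:dens}, $\tilde\mu\ne0$.
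For any test function $\phi$, multiplication of the equation by $\phi\,\partial_s\tilde v_j$ gives
$$
\iint\frac{|\nabla\tilde v_j|^2}2\partial_s\phi\,dyds-\iint\frac{|\tilde v_j|^{p+1}}{p+1}\partial_s\phi\,d\sigma ds
=\iint\partial_s\tilde v_j\,(\phi\,\partial_s\tilde v_j+\nabla\tilde v_j\cdot\nabla\phi)\,dyds\to0.
$$
Hence $\int\partial_s\phi\,d\tilde\mu=0$, that is, $\tilde\mu=\mu_0\otimes ds$ for a Radon measure $\mu_0\ne0$ on $\Gamma$.

By Lemma~\ref{L:defect}~(ii), $\mu_0(B(0,r))\le Cr^\alpha$ for all $r>0$. This excludes $\alpha<0$, so $\alpha>0$.
Let $b\in\supp\mu_0$, and let $\Theta$ be as in \eqref{eq:Theta}.
By Lemma~\ref{L:defect}~(i), the continuous function $r\mapsto(\frac12-\frac1{p+1})\Theta(b,r)$
is the limit, in the sense of distributions, of the energies of $\tilde v_j$ with centers tending to $(b,0)$.
By \eqref{eq:mono} it is nondecreasing and bounded, and by \eqref{eq:dens} it is at least $\epsilon_1$.
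Lemma~\ref{L:Mar} now shows that $\alpha$ is an integer, which is a contradiction.
$\Box$\vspace{5pt}

From now on $u$ blows up at $T$, and the constants may depend on $u$. Put
$$
\Sigma:=\{a\in\partial\Omega:E_{(a,T)}(r)\ge\epsilon_1\ \mbox{ for all }0<r\le\rho_1\}.
$$
Take points $(x_k,t_k)$ with $|u(x_k,t_k)|\to\infty$.
By Lemma~\ref{L:nondeg} there are $a_k\in\partial\Omega$ and $t_k'\to T$ such that $|a_k-x_k|\to0$ and
\begin{equation}
\label{eq:ak}
\liminf_{k\to\infty}E_{(a_k,t_k')}(r)\ge\epsilon_1,\qquad0<r\le\rho_1.
\end{equation}
In particular, every blow-up point belongs to $\Sigma$.

To cover blow-up at space infinity as well, we translate by $a_k$.
By (N1) and (N2), along a subsequence, $\delta(\cdot+a_k)$ and $u(\cdot+a_k,\cdot)$ converge locally uniformly with their derivatives.
The limit is a solution $\hat u$ in an open set $\hat\Omega$, and (N1) and (N2) hold for it.
By \eqref{eq:ak}, the origin belongs to the set $\Sigma$ of $\hat u$. Moreover,
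$$
\int_{\hat\Omega(0,\rho)}|\hat u(x,t)|^q\,dx\le\|u(t)\|_{q,\rho}^q,\qquad t<T.
$$
It therefore suffices to prove \eqref{eq:local}, \eqref{eq:profile} and \eqref{eq:log} for $a\in\Sigma$, under (N1) and (N2).
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T3}.}
Suppose that \eqref{eq:profile} with $t=T$ holds on $\Sigma$ for no $c>0$.
Then there is a rescaled sequence based at points $(a_k,T)$, with $a_k\in\Sigma$,
such that $v_k(\cdot,0)\to0$ in $B(e_N,1/2)$.
By \eqref{eq:int}, a subsequence converges locally uniformly in $\R^N_+\times(-\infty,0]$,
and by Lemma~\ref{L:BU} the limit is zero.
Thus the subsequence is vanishing, and $\mu=0$ by Lemma~\ref{L:nodefect}.
Since $a_k\in\Sigma$, this contradicts Lemma~\ref{L:defect}~(i) with $z_k=(0,0)$.

So \eqref{eq:profile} holds for $t=T$.
By the bound for $\partial_tu$ in \eqref{eq:int}, it also holds for $0\le T-t\le cr^2$, with a smaller $c$.
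By the bound for $\nabla u$, there is $c'>0$ such that, for the same $r$ and $t$,
\begin{equation}
\label{eq:ball}
|u(\cdot,t)|\ge c'r^{-m}\quad\mbox{in a ball of radius $c'r$ contained in }B(a-r\nu(a),3r/4).
\end{equation}
Since $mq=N$, the integral of $|u(\cdot,t)|^q$ over this ball is bounded below independently of $r$.
For $r=8^{-j}$ these balls are disjoint.
The number of $j$ with $\sqrt{(T-t)/c}\le8^{-j}\le\min\{c,\rho/2\}$ is comparable to $|\log(T-t)|$ as $t\to T$.
This proves \eqref{eq:log}.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T2}.}
The case $\alpha<0$ is contained in Theorem~\ref{T3}. Let $\alpha>0$ and $a\in\Sigma$, and suppose that
$$
\int_{\Omega(a,\rho)}|u(x,T-r_k^2)|^q\,dx\le M
$$
for some $M$ and some sequence $r_k\to0$. By Fatou's lemma, $|u(\cdot,T)|^q$ is integrable in $\Omega(a,\rho)$.
Let $v_k$ be a rescaled sequence based at $(a,T)$ with scales $r_k$. For every $R>0$,
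\begin{equation}
\label{eq:two}
\limsup_{k\to\infty}\int_{\Omega^k\cap B(0,R)}|v_k(y,-1)|^q\,dy\le M,\qquad
\lim_{k\to\infty}\int_{\Omega^k\cap B(0,R)}|v_k(y,0)|^q\,dy=0.
\end{equation}
By the second relation, \eqref{eq:int} and Lemma~\ref{L:BU}, the sequence is vanishing.
We pass to the subsequence and the measure $\mu$ of Lemma~\ref{L:defect}.
Since $a\in\Sigma$, part~(i) of that lemma shows that \eqref{eq:dens} holds for $z=(0,0)$.

Let $h>0$ be small and put ${\cal I}_h:=[-1+h^2,-1+2h^2]$.
By \eqref{eq:dens}, the integral of $G_{(0,0)}$ over $\R^N\times{\cal I}_h$ with respect to $\mu$ is at least $\epsilon_1h^2$.
By Lemma~\ref{L:defect}~(ii) with $r=1/2$, the region $|y|\ge R_0$ contributes at most $\epsilon_1h^2/2$,
for some $R_0$ independent of $h$. Hence
$$
\mu(B(0,R_0)\times{\cal I}_h)\ge ch^2.
$$
Choose a maximal family of points $(b_i,\tau_i)$, $1\le i\le n$, in $\supp\mu\cap(B(0,R_0)\times{\cal I}_h)$
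such that $|b_i-b_j|\ge6R_*h$ for $i\ne j$.
The sets $B(b_i,6R_*h)\times{\cal I}_h$ cover this part of $\supp\mu$.
By Lemma~\ref{L:defect}~(ii), $ch^2\le Cn(6R_*h)^\alpha h^2$. Thus $n\ge c'h^{-\alpha}$, with $c'$ independent of $h$.

Each $(b_i,\tau_i)$ is singular. So, for large $k$, there are $y\in B(b_i,R_*h)$ and $h'\in[h/2,2h]$ with
$|v_k(y,-1+h'^2)|\ge\kappa_0(h')^{-m}$.
Lemma~\ref{L:slice}, used at the time $T-r_k^2$, gives
$$
\int_{\Omega^k\cap B(b_i,3R_*h)}|v_k(y,-1)|^q\,dy\ge\frac1{R_*},\qquad1\le i\le n.
$$
These balls are disjoint, so \eqref{eq:two} yields $M\ge c'h^{-\alpha}/R_*$.
Letting $h\to0$, we reach a contradiction.
$\Box$

\section{Applications}
We return to the original variables, and apply the above results to the blow-up time and to other Lebesgue norms.

\subsection{Blow-up time}
Since the constant in Theorem~\ref{T1} is uniform on bounded sets of initial data,
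we can control the dependence of $T(\varphi)$ on $\varphi$.
For related estimates for the equation $\partial_tu=\Delta u+u^p$, see \cite{GRZ}.

\begin{theorem}
Let $1<p<p_S$ and $L\ge1$. Then there are $C>0$ and $\gamma\in(0,1]$, depending only on $N$, $p$, $\Omega$ and $L$, such that
$$
\big|\min\{T(\varphi_1),L\}-\min\{T(\varphi_2),L\}\big|\le C\|\varphi_1-\varphi_2\|_\infty^\gamma
$$
for all $\varphi_1$, $\varphi_2\in BUC(\Omega)$ with $\|\varphi_1\|_\infty$, $\|\varphi_2\|_\infty\le L$.
In particular, $T:BUC(\Omega)\to(0,\infty]$ is continuous.
\end{theorem}
{\bf Proof.}
Let $u_i$ be the solutions, $f:=u_1-u_2$ and $T_i:=\min\{T(\varphi_i),L\}$.
We may assume $h:=T_2-T_1>0$, so that $T_1=T(\varphi_1)$.
By Theorem~\ref{T1}, $\|u_i(t)\|_\infty\le C_1(T_i-t)^{-m/2}$, and we may take $C_1\ge L^{m/2}$.
Hence $|\partial_\nu f|\le C(T_1-t)^{-1/2}|f|$ on $\partial\Omega$.
By Lemma~\ref{L:lin}, $\|f(t)\|_\infty$ grows at most by a fixed factor while $T_1-t$ is halved. Thus
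\begin{equation}
\label{eq:diff}
\|f(t)\|_\infty\le C(T_1-t)^{-\beta}\|f(0)\|_\infty,\qquad0\le t<T_1,
\end{equation}
for some $\beta\ge1+m/2$.

By \eqref{eq:short}, $\max\{1,\|u_1(t)\|_\infty\}\ge c(T_1-t)^{-m/2}$.
Put $t_1:=\max\{T_1-c_1h,0\}$ with a small constant $c_1$. Then
$$
\|u_1(t_1)\|_\infty\ge2C_1h^{-m/2},\qquad\|u_2(t_1)\|_\infty\le C_1h^{-m/2},
$$
so that $\|f(t_1)\|_\infty\ge C_1h^{-m/2}\ge1$.
If $t_1=0$, the assertion follows from $h\le L$.
Otherwise \eqref{eq:diff} gives $h^{\beta-m/2}\le C\|f(0)\|_\infty$, and we take $\gamma=(\beta-m/2)^{-1}$.
$\Box$

\subsection{Blow-up rate}
The last theorem localizes the second bound in \eqref{eq:IS} to every blow-up point, including the case $p=p_S$.
It also relates the norms below the critical one to the size of the set ${\cal B}$ of blow-up points.

\begin{theorem}
Let $p>1$, $\rho>0$ and $T=T(\varphi)<\infty$.
\begin{itemize}
\item[{\rm(i)}] There are positive constants $c$ and $R$ such that
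$$
\int_{\Omega(a,R\sqrt{T-t})}|u(x,t)|^{N(p-1)}\,dx\ge c\qquad\mbox{for all}\quad a\in{\cal B},\quad T-c<t<T.
$$
In particular, if $p=p_S$ and $\liminf_{t\to T}\|u(t)\|_{L^q(\Omega)}<\infty$, then ${\cal B}$ is finite.
\item[{\rm(ii)}] If $0<\ell<p-1$, then $\sup_{0<t<T}\|u(t)\|_{\ell,\rho}<\infty$.
\item[{\rm(iii)}] Assume \eqref{eq:nonexc} and $p-1\le\ell\le N(p-1)$.
If ${\cal B}$ has positive $\big(N-\frac\ell{p-1}\big)$-dimensional Hausdorff measure, then
$$
\liminf_{t\to T}|\log(T-t)|^{-1}\|u(t)\|_{\ell,\rho}^\ell>0.
$$
\end{itemize}
\end{theorem}
{\bf Proof.}
For (i), we normalize as in Section~2 and take $(x_k,t_k)\to(a,T)$ with $|u(x_k,t_k)|\to\infty$.
Then we apply Lemma~\ref{L:slice} with $x=x_k$ and $h^2=t_k-t$ for large $k$.
Assertion~(ii) follows from Theorem~\ref{T1}~(i), since $m\ell<1$.

For (iii), put $\beta:=N-m\ell$.
For some $x\in\partial\Omega$, the set ${\cal B}\cap B(x,\rho/2)$ has positive $\beta$-dimensional measure.
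Hence, for small $r$, it contains at least $cr^{-\beta}$ points $a$ at mutual distances at least $4r$.
The corresponding balls in \eqref{eq:ball} are disjoint and lie in $\Omega(x,\rho)\cap\{r/4<d<7r/4\}$.
If $T-t\le cr^2$, each of them contributes at least $cr^\beta$ to the integral of $|u(\cdot,t)|^\ell$.
Summing over $r=8^{-j}$ as in the proof of Theorem~\ref{T3}, we obtain (iii).
$\Box$

\end{document}
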